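\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\id}{\mathbb{I}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ulz}{\underline{z}}
\newcommand{\uld}{{\underline{\delta}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

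\title[Sharp Stability of the Periodic Toda Lattice]{Sharp Stability of the Periodic Toda Lattice under Summable Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the long-time asymptotics in the soliton region for every summable perturbation of a periodic or quasi-periodic finite-gap Toda lattice. The error at time $t$ is bounded by the tail of the initial perturbation beyond a distance proportional to $t$, plus an exponentially small term. Thus a finite moment of order $s\ge0$ gives an error $o(t^{-s})$, and we show that this rate is optimal. We also prove that a perturbation of small $\ell^1$ norm $\eps$ displaces the particles by $O(\eps)$, uniformly in space and time.
\end{abstract}

\maketitle

\section{Introduction}

In Flaschka's variables the Toda lattice reads
\be\label{toda}
\aligned
\dot b(n,t) &= 2(a(n,t)^2 -a(n-1,t)^2),\\
\dot a(n,t) &= a(n,t) (b(n+1,t) -b(n,t)),
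\endaligned
\ee
with $(n,t)\in\Z\times\R$ and $a>0$. Fix a finite-gap solution
\be\label{bg}
\aligned
a_q(n,t)^2 &= \ti{a}^2 \frac{\theta(\ulz(n+1,t)) \theta(\ulz(n-1,t))}{\theta(\ulz(n,t))^2},\\
b_q(n,t) &= \ti{b} + \frac{1}{2}\frac{d}{dt} \log\frac{\theta(\ulz(n,t))}{\theta(\ulz(n-1,t))},
\qquad \ulz(n,t)=\ulz_0+n\ul U+t\ul U_0\in\R^g
\endaligned
\ee
(see Section~\ref{secAG}). Its Lax operator $H_q$ has spectrum $\sig_q=\bigcup_{j=0}^g[E_{2j},E_{2j+1}]$. Every periodic solution is of this form, and $g=0$, $\theta\equiv1$ gives the constant ones. Let $(a,b)$ be another solution, with Lax operator $H$, and set
\[
\eps(r)=\sum_{|n|\ge r}\big(|a(n,0)-a_q(n,0)|+|b(n,0)-b_q(n,0)|\big).
\]
Our only standing assumption is
\be\label{decay}
\eps(0)<\infty.
\ee
In particular, $H$ may have infinitely many eigenvalues. We say that the perturbation has $s$ moments if the sum defining $\eps(0)$ remains finite with the weight $(1+|n|)^s$. The solution will be described through
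\[
A_+(n,t)=\prod_{j=n}^\infty\frac{a(j,t)}{a_q(j,t)},\qquad
B_+(n,t)=\sum_{j=n+1}^\infty\big(b_q(j,t)-b(j,t)\big).
\]
Note that $2\log A_+(n,t)$ is the displacement of the $n$'th particle relative to the background.

For a constant background the long-time asymptotics go back to Novokshenov and Habibullin \cite{nh} and Kamvissis \cite{km}, and solitons were included by Kr\"uger and Teschl \cite{krt1}, \cite{krt2}. Recently Lin, Yan, and Zhang \cite{lyz} treated this case with three moments; in the soliton region they record an error $O(t^{-3})$. For a finite-gap background without solitons, Kamvissis and Teschl \cite{kt} discovered that the solution approaches a modulated lattice. They assume six moments and note that three suffice for convergence, or one if the reflection coefficient is H\"older continuous. The result closest to ours is due to Kr\"uger and Teschl \cite{krt}. They show that, with $l+3$ moments, the solution in the soliton region is a limiting lattice carrying at most one soliton, up to an error $O(t^{-l})$. These works rely on smoothness of the reflection coefficient, which is unavailable under \eqref{decay}. Our aim is to remove the moment condition and to find the true size of the error.

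We need some harmonic functions on $\C\setminus\sig_q$. Let $G$ and $K$ be those which vanish on $\sig_q$ and satisfy $G(z)=\log|z|+O(1)$ and $K(z)=\re z+O(1)$ at infinity. Let $h_j$, $1\le j\le g$, be the harmonic measure of $\sig_q\cap[E_{2j},\infty)$. The nonlinear dispersion relation of \cite{krt} is $n/t=v(\lam)$, where
\be\label{defv}
v=-K/G
\ee
extends to a decreasing homeomorphism of $\R$. The soliton region is given by $n/t\in v(\R\setminus\sig_q)$.

Let $J\subset\R\setminus\sig_q$ be a closed interval, possibly a half line, containing at most one eigenvalue of $H$. Let $\Gamma_-$ be a smooth Jordan curve in $\C\setminus(\sig(H)\cup J)$, symmetric about $\R$, which encloses the part of $\sig(H)$ to the left of $J$ and no other point of $\sig(H)\cup J$. If this part is empty, so is $\Gamma_-$. With $T$ the transmission coefficient and $\nu$ the outer normal, put
\be\label{defLam}
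\Lambda(h)=\frac{1}{2\pi}\oint_{\Gamma_-}\big(\log|T|\,\partial_\nu h-h\,\partial_\nu\log|T|\big)|dz|,
\qquad \delta_j=\Lambda(h_j).
\ee
For $h$ harmonic on $\C\setminus\sig_q$ this does not depend on the choice of $\Gamma_-$. The limiting lattice $(a_l,b_l)$ is \eqref{bg} with $\ulz_0$ replaced by $\ulz_0+\uld$. Let $\psi_{l,+}$ be its Baker--Akhiezer function, normalized as in \eqref{psil}. If $J$ contains an eigenvalue $\rho$, with right norming constant $\gam$, set
\be\label{defc}
c(n,t)=1+\gam\sum_{j=n+1}^\infty\psi_{l,+}(\rho,j,t)^2,
\ee
and otherwise set $c\equiv1$. Finally, let
\[
\tau(n,t)=c(n,t)\,\frac{\theta(\ulz(n,t)+\uld)}{\theta(\ulz(n,t))}.
\]

\begin{theorem}\label{thm:asym}
Assume \eqref{decay} and let $J$ be as above. There is a $\kappa>0$ such that
\be\label{asym}
\aligned
A_+(n,t)&=\E^{\Lambda(G)}\sqrt{\frac{\tau(n-1,t)}{\tau(n,t)}}\,\big(1+O(\eta)\big),\\
B_+(n,t)&=-\Lambda(K)+\frac12\frac{d}{dt}\log\tau(n,t)+O(\eta),
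\endaligned
\ee
uniformly for $t>0$ and $n/t\in v(J)$, where
\be\label{defeta}
\eta=\eps\big(\kappa(|n|+t)\big)+\E^{-\kappa(|n|+t)}.
\ee
In particular, if the perturbation has $s$ moments for some real $s\ge0$, the errors are $o\big((|n|+t)^{-s}\big)$.
\end{theorem}

Taking quotients and differences in $n$ gives
\[
\aligned
a(n,t)&=a_l(n,t)\frac{\sqrt{c(n-1,t)c(n+1,t)}}{c(n,t)}+O(\eta),\\
b(n,t)&=b_l(n,t)+\frac12\frac{d}{dt}\log\frac{c(n,t)}{c(n-1,t)}+O(\eta),
\endaligned
\]
which is the limiting lattice with at most one soliton on top. Every closed set of velocities in the soliton region is covered by finitely many intervals $v(J)$. Under the hypothesis of \cite{krt} the leading term is the one found there (see Remark~\ref{rem:comp}), and the error improves from $O(t^{-l})$ to $o(t^{-l-3})$. No further improvement is possible, for any background and any velocity.

\begin{theorem}\label{thm:sharp}
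Let $\lam\in\R\setminus\sig_q$, $s\ge0$, and let $r(t)=o(t^{-s})$ be positive. There are an interval $J$ around $\lam$, a perturbation with $s$ moments, and times $t_k\to\infty$ such that the error in the second line of \eqref{asym} exceeds $r(t_k)$ in modulus at $(n,t)=(\lfloor v(\lam)t_k\rfloor,t_k)$.
\end{theorem}

The main ingredient in the proof of Theorem~\ref{thm:asym} is a stability estimate valid in the whole $(n,t)$ plane.

\begin{theorem}\label{thm:stab}
There are $\eps_0,C>0$, depending only on the background, such that $\eps(0)\le\eps_0$ implies
\[
\sup_{n\in\Z,\,t\in\R}\big(|A_+(n,t)-1|+|B_+(n,t)|\big)\le C\eps(0).
\]
\end{theorem}

We prove this in Section~\ref{secStab}, together with a corresponding bound for the Jost solutions. There we use the viewpoint of Volberg and Yuditskii \cite{vy}, for whom Jost solutions are reproducing kernels of a scalar product built from the reflection coefficient, and the critical Lieb--Thirring inequality of Frank and Simon \cite{fs}. In Section~\ref{secSol} we cut off the two tails of the initial data. (Splitting a potential into fragments is a familiar device, see \cite{ak}.) Each tail generates a solution to which the stability estimate applies, and these two solutions serve as local parametrices in a small norm Riemann--Hilbert problem in the sense of Deift and Zhou \cite{dz}. Its contour stays away from the spectrum, so neither smoothness of the reflection coefficient nor the behavior at the band edges plays a role. Theorem~\ref{thm:sharp} is proven in Section~\ref{secSharp}.

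\section{The quasi-periodic finite-gap background}\label{secAG}

We collect some standard facts, for which we refer to \cite[Chaps.~9, 13]{tjac}. Let $\M$ be the Riemann surface of $y^2=\prod_{j=0}^{2g+1}(z-E_j)$, with sheet exchange map $p\mapsto p^*$. We identify the upper sheet, on which $y=-\prod_j\sqrt{z-E_j}$, with $\C\setminus\sig_q$ (together with $\infty_+$). Its boundary $\Sigma$ is oriented counterclockwise around each band. The cycle $a_j$ lies over the gap $[E_{2j-1},E_{2j}]$, and $b_j$ encircles $[E_0,E_{2j-1}]$ counterclockwise on the upper sheet. The holomorphic differentials are normalized by $2\int_{E_{2k-1}}^{E_{2k}}\zeta_j=\delta_{j,k}$. The Riemann theta function $\theta$ is $\Z^g$-periodic and positive on $\R^g$. Let
\[
\om=\frac{\prod_{j=1}^g(z-\lam_j)}{y}dz,\qquad
\Omega_0=\frac{\prod_{j=0}^g(z-\ti\lam_j)}{y}dz
\]
be the differentials of the third and second kind with vanishing $a$-periods. Their $b$-periods are $2\pi\I\ul U$ and $2\pi\I\ul U_0$, and the $\lam_j$ lie in the open gaps. With $E=E_{2g+1}$ we have $G(z)=-\re\int_E^z\om$ and $K(z)=-\re\int_E^z\Omega_0$. We abbreviate
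\[
\phi=\phi(z,n,t)=nG(z)+tK(z)=G(z)\big(n-v(z)t\big).
\]
Abel's map $\ul A(p)=\int_{\infty_+}^p\ul\zeta$, taken first along the real axis to $E$, satisfies $\ul A(z)=\ul U_0/(2z)+O(z^{-2})$ near $\infty_+$ and $\ul A(\infty_-)=-\ul U$.

For $\uld\in\R^g$ and a fixed $t_*\in\R$ let
\be\label{BA}
\psi^\uld(p,n,t)=
\frac{\theta(\ulz(n,t)+\uld+\ul A(p))\,\exp\big(n\int_E^p\om+(t-t_*)\int_E^p\Omega_0\big)}
{\theta(\ulz(0,t_*)+\ul A(p))\sqrt{\theta(\ulz(n,t)+\uld)\theta(\ulz(n-1,t)+\uld)}},
\ee
with the same path from $E$ to $p$ throughout. This function is unchanged along $a_j$ and is multiplied by $\E^{-2\pi\I\delta_j}$ along $b_j$. It solves the Lax equations
\be\label{lax}
\aligned
H\psi(n)&:=a(n)\psi(n+1)+a(n-1)\psi(n-1)+b(n)\psi(n)=z\psi(n),\\
P\psi(n)&:=a(n)\psi(n+1)-a(n-1)\psi(n-1)=\dot\psi(n)
\endaligned
\ee
for the solution \eqref{bg} with $\ulz_0+\uld$ in place of $\ulz_0$. The Baker--Akhiezer function of the background is $\psi_q=\psi^{\ul0}$. It is single valued, and $\psi_q(p^*)=\ol{\psi_q(p)}$ on $\Sigma$. We write $\psi^\uld_+(z)$ for the value on the upper sheet obtained from a path in the half plane containing $z$ (for real $z$, a limit from either side), and $\psi^\uld_-(z)$ for the value obtained from the image of this path under $*$.

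The poles of \eqref{BA} are among the $g$ zeros $\hat\mu_j$ of the denominator. Their projections $\mu_j\in[E_{2j-1},E_{2j}]$ are nonconstant real analytic functions of $t_*$ by the Dubrovin equations. Hence we can and will choose $t_*$ such that no $\mu_j$ lies in $\sig_q$ or in the countable set $\sig(H)\setminus\sig_q$. This choice affects only the normalization.

Let $W_n(f,h)=a(n)(f(n)h(n+1)-f(n+1)h(n))$, with the coefficient $a$ of the operator at hand. Then, for every $\uld$,
\be\label{Wq}
W_n\big(\psi^\uld(p^*),\psi^\uld(p)\big)=W_q(p):=\frac{y(p)}{\theta(\ulz(0,t_*))\theta(\ulz(-1,t_*))\prod_j(z-\mu_j)}.
\ee
Indeed, the left side is meromorphic on $\M$, odd under $*$, and has at most simple poles over the $\mu_j$ and $\infty$; the constant is read off at $\infty_+$. Moreover, \eqref{BA} shows that
\be\label{BAest}
|\psi^\uld_\pm(z,n,t)|\le C\E^{\mp\phi},\qquad
|\psi^\uld_+(z,n,t)-\psi_{q,+}(z,n,t)|\le C|\uld|\E^{-\phi}
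\ee
for all $n,t$, uniformly for bounded $z$ away from the $\mu_j$, including $\Sigma$.

Let $G(z,\rho)$ be the Green function of $(\C\cup\{\infty\})\setminus\sig_q$. For $\rho\in\R\setminus\sig_q$ let $E(\rho)$ be a nearest band edge. The Blaschke factor (see \cite{tag}) is
\be\label{blaschke}
B(z,\rho)=\exp\int_{E(\rho)}^\rho\Big(\frac{y(z)}{\xi-z}+Q_z(\xi)\Big)\frac{d\xi}{y(\xi)},\qquad z\in\C\setminus\R,
\ee
where $Q_z$ is the polynomial of degree less than $g$ for which the integrals of this differential over the $g$ gaps vanish. It satisfies $|B(z,\rho)|=\E^{-G(z,\rho)}$, and continuation along $b_j$ multiplies it by $\E^{2\pi\I h_j(\rho)}$. For $z\in\Sigma$ and $\xi\in\R\setminus\sig_q$ we have $|y(z)|^2\le C|\xi-z|$. So $y(z)/(\xi-z)$, and hence the coefficients of $Q_z$, are $O(1/|y(z)|)$. For bounded $\rho$ this gives
\be\label{Best}
|\log B(z,\rho)|\le C\frac{\dist(\rho,\sig_q)^{1/2}}{|y(z)|},\qquad z\in\Sigma.
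\ee

\section{Jost solutions and the transmission coefficient}\label{secJost}

Bounded solutions of \eqref{toda} exist globally, and the operators $H(t)$ are unitarily equivalent \cite[Chap.~12]{tjac}. If $d(n,t)$ denotes $|a-a'|+|b-b'|$ for two such solutions, Gronwall's inequality gives
\be\label{gron}
\sum_n w(n)d(n,t)\le\E^{C_0|t|}\sum_n w(n)d(n,0)
\ee
for $w\equiv1$ and for $w(n)=\E^{|n-m|}$, where $C_0$ depends only on the norms of the two Lax operators. In particular, the perturbation is summable at all times.

For $z\notin\sig_q$ the Jost solutions are the solutions of $H(t)\psi_\pm=z\psi_\pm$ with $\E^{\pm nG(z)}(\psi_\pm-\psi_{q,\pm})\to0$ as $n\to\pm\infty$. Set
\be\label{defPhi}
\Phi(z,n,t)=\begin{pmatrix}\psi_-(z,n,t)&\psi_+(z,n,t)\\ a(n,t)\psi_-(z,n+1,t)&a(n,t)\psi_+(z,n+1,t)\end{pmatrix},
\ee
$W=\det\Phi$, and $T=W_q/W$. Define $\Phi_q$ in the same way for the background, and let $A_-(n,t)=\prod_{j<n}a(j,t)/a_q(j,t)$. The next lemma is well known if there is a first moment \cite{emt}. We indicate why \eqref{decay} is enough.

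\begin{lemma}\label{lem:jost}
Assume \eqref{decay}.
\begin{enumerate}
\item The Jost solutions exist and are meromorphic on $\C\setminus\sig_q$, with the same poles as $\psi_{q,\pm}$. For fixed $t$ the sequences $\E^{\pm nG}\psi_\pm$ belong to $\ell^\infty(\Z)$ and are locally Lipschitz functions of the perturbation in $\ell^1$. This holds locally uniformly in $z\notin\sig_q\cup\{\mu_j\}$.
\item They satisfy $\dot\psi_\pm=P\psi_\pm$. Any two of the matrices $\Phi(\cdot,n,t)$ differ by a left factor which is entire in $z$ and has determinant one. In particular, $W$ does not depend on $n,t$.
\item We have $T(\infty)=A_-(n,t)A_+(n,t)$ and
\be\label{jostinf}
\frac{\psi_+(z,n,t)}{\psi_{q,+}(z,n,t)}=\frac{1}{A_+(n,t)}\Big(1+\frac{B_+(n,t)}{z}+O(z^{-2})\Big).
\ee
\item The kernel of $(H-z)^{-1}$ is $\psi_+(z,j)\psi_-(z,k)/W(z)$, $j\ge k$. The function $T$ has no zeros in $\C\setminus\sig_q$. Its poles there are simple and are the eigenvalues $\rho$ of $H$, and
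\be\label{res}
\psi_-(\rho)=-\gam W'(\rho)\psi_+(\rho),\qquad \gam^{-1}=\sum_n\psi_+(\rho,n,t)^2.
\ee
The norming constant $\gam$ does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x(n)=(\psi(n),a(n)\psi(n+1))^\top$ the equations \eqref{lax} become $x(n)=M(n)x(n-1)$ and $\dot x(n)=N(n)x(n)$, with
\[
M(n)=\frac{1}{a(n-1)}\begin{pmatrix}0&1\\-a(n-1)^2&z-b(n)\end{pmatrix},\quad
N(n)=\begin{pmatrix}b(n)-z&2\\-2a(n)^2&z-b(n)\end{pmatrix}.
\]
The solution $\psi_+$ is determined by
\[
x(n)=x_{q,+}(n)+\sum_{m>n}\Phi_q(n)\Phi_q(m-1)^{-1}\big(M(m)^{-1}-M_q(m)^{-1}\big)x(m).
\]
The polynomial matrix $\Phi_q(n)\Phi_q(m-1)^{-1}$ is $O(\E^{(m-n)G})$ by \eqref{BAest}, also near the $\mu_j$ by the maximum principle. So this is a Volterra equation for $\E^{nG}x(n)$ whose kernel has a summable majorant. Iterating it, and arguing likewise for $\psi_-$, proves (1).

For (2), solve $\dot f=Pf$, $f(0)=\psi_+(z,\cdot,0)$, in the space with norm $\sup_n\E^{nG}|f(n)|$. Then $H(t)f=zf$, since $\dot H=PH-HP$. The difference $h=f-\psi_{q,+}$ solves $\dot h=Ph+(P-P_q)\psi_{q,+}$ and therefore stays in the closed subspace where $\E^{nG}h(n)\to0$ as $n\to+\infty$. Thus $f=\psi_+$, and similarly for $\psi_-$. The rest of (2) follows from $\det M=1$ and $\operatorname{tr}N=0$.

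Item (3) concerns a fixed time. For finitely supported perturbations it follows from $\psi_+(n+1)/\psi_+(n)=a(n)/(z-b(n+1)+O(z^{-1}))$ and its analog for $\psi_-$. It extends to the general case by (1). Finally, (4) is the usual formula for the resolvent together with its residue at a simple eigenvalue, and $\gam$ is constant because $P$ is skew-adjoint.
\end{proof}

\section{A uniform stability result for small perturbations}\label{secStab}

In this section $\eps=\eps(0)$. We prove the following stronger form of Theorem~\ref{thm:stab}.

\begin{theorem}\label{thm:jost}
Fix $t_*$ with $\mu_j\notin\sig_q$ for all $j$, and a compact set $\mathcal K\subset\C\setminus(\sig_q\cup\{\mu_j\})$. There are $\eps_0,C>0$ such that every perturbation with $\eps\le\eps_0$ satisfies
\[
|A_+(n,t)-1|+|B_+(n,t)|\le C\eps,\qquad
|\psi_\pm(z,n,t)-\psi_{q,\pm}(z,n,t)|\le C\eps\,\E^{\mp\phi}
\]
for all $n\in\Z$, $t\in\R$, and $z\in\mathcal K$.
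\end{theorem}

By \eqref{gron} and Lemma~\ref{lem:jost}, all these quantities depend continuously on the initial data in $\ell^1$ when $n,t$ are fixed. So we assume for the rest of this section that $V=H(0)-H_q(0)$ is finitely supported. No constant will depend on the support.

Now $\psi_\pm(z,n,0)=\psi_{q,\pm}(z,n,0)$ for large $\pm n$. By Lemma~\ref{lem:jost}~(2), all $\psi_\pm(\cdot,n,t)$ extend analytically across $\Sigma$, and $\psi_\pm(p^*)=\ol{\psi_\pm(p)}$ there. Hence there are only finitely many eigenvalues $\rho_k$ outside $\sig_q$, all within $O(\eps)$ of $\sig_q$. On $\Sigma$ we have the usual scattering relations
\be\label{scat}
T(p)\psi_-(p)=\psi_+(p^*)+R(p)\psi_+(p),\qquad |T|^2+|R|^2=1,\qquad R(p^*)=\ol{R(p)},
\ee
where $R$ does not depend on $t$ in our normalization. In particular, $T$ has no poles on $\Sigma$.

The measure $dm=-dz/(2\pi\I W_q)$ on $\Sigma$ is positive, invariant under $*$, and has a smooth density in local coordinates. Since $|R|\le1$, the form
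\[
\spr{f}{h}=\int_\Sigma f(p)\Big(\ol{h(p)}+R(p)\ol{h(p^*)}\Big)dm+\sum_k\gam_kf(\rho_k)\ol{h(\rho_k)}
\]
is Hermitian and nonnegative. We fix $t$ and drop it from the notation where possible. The following is a version of the extremal property in \cite{vy}.

\begin{lemma}\label{lem:bessel}
The functions $\psi_+(\cdot,j)$, $j\in\Z$, are orthonormal for this form. Let $f$ be meromorphic on $\C\setminus\sig_q$ and continuous up to $\Sigma$, with at most the poles of $\psi_{q,+}$. Suppose that $f$ vanishes at all $\rho_k$ and that $f/\psi_{q,+}(\cdot,n)$ is bounded near $\infty$. Then
\[
\lim_{z\to\infty}\Big|\frac{f(z)}{\psi_+(z,n)}\Big|^2\le\spr ff,\qquad
|f(z)|^2\le\spr ff\sum_{j\ge n}|\psi_+(z,j)|^2
\]
for $z\notin\sig(H)\cup\{\mu_j\}$.
\end{lemma}

\begin{proof}
Contract a large circle to $\Sigma$. By \eqref{res} and \eqref{scat},
\be\label{coef}
\spr{f}{\psi_+(\cdot,j)}=-\frac1{2\pi\I}\oint\frac{f(\xi)\psi_-(\xi,j)}{W(\xi)}d\xi,
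\ee
whether or not $f$ vanishes at the $\rho_k$. The $\mu_j$ do not contribute, since $1/W$ vanishes there. For $k\ge j$ we have $\psi_+(\xi,k)\psi_-(\xi,j)/W(\xi)=-\delta_{j,k}\xi^{-1}+O(\xi^{-2})$. This proves orthonormality. It also shows that the numbers $\hat f_j=\spr f{\psi_+(\cdot,j)}$ satisfy $\hat f_n=\lim_{z\to\infty}f(z)/\psi_+(z,n)$. By Bessel's inequality $\sum_j|\hat f_j|^2\le\spr ff$, so it remains to show $f(z)=\sum_{j\ge n}\hat f_j\psi_+(z,j)$.

As $f(\rho_k)=0$, we can take the contour in \eqref{coef} to consist of loops around the bands on and inside which $G(\xi)<G(z)$. Insert
\[
\sum_{j=n}^m\psi_-(\xi,j)\psi_+(z,j)=\frac{W_m(\psi_-(\xi),\psi_+(z))-W_{n-1}(\psi_-(\xi),\psi_+(z))}{z-\xi}.
\]
The first Wronskian is $O(\E^{m(G(\xi)-G(z))})$ and disappears as $m\to\infty$. Thus
\[
\sum_{j\ge n}\hat f_j\psi_+(z,j)=\frac1{2\pi\I}\oint\frac{f(\xi)W_{n-1}(\psi_-(\xi),\psi_+(z))}{W(\xi)}\frac{d\xi}{z-\xi}.
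\]
The first fraction is holomorphic outside the loops, is $O(\xi^{-1})$ at infinity, and equals $f(z)$ at $\xi=z$. Cauchy's formula finishes the proof.
\end{proof}

Put $\chi_\eps=\min(1,\eps/|y|)$ on $\Sigma$. Since $y$ has simple zeros at the branch points,
\be\label{chi}
\int_\Sigma\chi_\eps^2\,dm=O(\eps).
\ee
The integral of $\chi_\eps$ itself is of order $\eps|\log\eps|$. The next lemma uses oscillation to avoid this logarithm.

\begin{lemma}\label{lem:born}
For small $\eps$ we have $|R|\le C\chi_\eps$ and, for all $j,k,t$,
\[
\Big|\int_\Sigma R(p)\psi_q(p,j,t)\psi_q(p,k,t)\,dm\Big|\le C\eps.
\]
\end{lemma}

\begin{proof}
Let $p\in\Sigma$ with $y(p)\neq0$. Let $\mathcal G_q$ be the boundary value at $p$ of the resolvent kernel of $H_q(0)$; it is $O(1/|y|)$. The sequence $u=T\psi_-(p,\cdot,0)$ satisfies
\[
u=\psi_{q,-}-\mathcal G_qVu,\qquad R=-\frac1{W_q}\sum_m\psi_{q,-}(m,0)(Vu)(m).
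\]
Indeed, the difference of the two sides of the first equation solves the background equation and is a multiple of $\psi_{q,\pm}$ near $\pm\infty$, so it vanishes. The second equation follows from the first for large $n$. On $\Sigma_\eps=\{|y|\ge C_1\eps\}$, with $C_1$ large, the operator $\mathcal G_qV$ has norm at most $C\eps/|y|\le1/2$ on $\ell^\infty$. Hence
\[
R=-\frac1{W_q}\sum_{m,m'}V(m,m')\psi_q(p^*,m,0)\psi_q(p^*,m',0)+O(\chi_\eps^2)\quad\text{on }\Sigma_\eps.
\]
Together with $|R|\le1$ this gives the first claim.

By \eqref{chi}, the remainder and the set $\Sigma\setminus\Sigma_\eps$ contribute $O(\eps)$ to the integral. Since $\sum|V(m,m')|\le2\eps$, it suffices to bound
\[
\int_{\Sigma_\eps}\psi_q(p^*,m,0)\psi_q(p^*,m',0)\psi_q(p,j,t)\psi_q(p,k,t)\frac{dz}{W_q^2}
\]
uniformly. Only small neighborhoods of the branch points matter. Near $E_i$ use the real coordinate $\xi=-\I\int_{E_i}^p\om$ on $\Sigma$, in which $*$ is $\xi\mapsto-\xi$. Then $\int_{E_i}^p\Omega_0=\I f(\xi)$ with $f$ real, odd, and analytic. By \eqref{BA} and \eqref{Wq} the contribution of this neighborhood is
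\[
\int_{r<|\xi|<\xi_0}\alpha(\xi)\,\E^{\I((j+k-m-m')\xi+2tf(\xi))}\frac{d\xi}{\xi}
\]
for some $r>0$, where $\alpha$ and $\alpha'$ are bounded uniformly in all parameters. Replacing $\alpha(\xi)$ by $\alpha(0)$ costs $O(1)$, and Lemma~\ref{lem:osc} applies.
\end{proof}

For the eigenvalues we use the theorem of Frank and Simon \cite[Thm.~4.4, Prop.~4.5, and Sect.~6]{fs}: for an $\ell^1$ perturbation of a two-sided finite-gap Jacobi matrix,
\be\label{LT}
\sum_k\dist(\rho_k,\sig_q)^{1/2}\le C\eps,
\ee
with $C$ depending only on the background.

\begin{proof}[Proof of Theorem~\ref{thm:jost}]
Let $\mathcal C$ consist of fixed disjoint loops around the bands, leaving $\mathcal K$ and the $\mu_j$ outside. For small $\eps$ the spectrum of $H$ lies inside $\mathcal C$ and keeps a fixed distance from it. For $z\in\mathcal K\cup\mathcal C$ introduce the $\ell^2$ vectors
\[
u_\pm=\E^{\pm\phi(z,n,t)}\big(\psi_\pm(z,j,t)\big)_{\pm(j-n)\ge0},
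\]
and likewise $u_{q,\pm}$. By \eqref{BAest} the $\ell^1$ norms of $u_{q,\pm}$ are bounded above. By \eqref{Wq} and \eqref{BAest} their $\ell^2$ norms are bounded below.

\emph{Step 1: One-sided bounds.}
In this step let $\delta_i=\sum_k\big(h_i(\rho_k)-h_i(E(\rho_k))\big)$, and set
\[
f_j(z)=\psi^\uld_+(z,j,t)\prod_kB(z,\rho_k).
\]
The multipliers along the $b$-cycles cancel. So $f_j$ is single valued on $\C\setminus\sig_q$, and it satisfies the hypotheses of Lemma~\ref{lem:bessel} for $j\ge n$. By \eqref{LT} we have $\uld=O(\eps)$, and the Blaschke product has modulus $1+O(\eps)$ on $\mathcal K\cup\mathcal C\cup\{\infty\}$. On $\Sigma$ it is unimodular, and \eqref{BAest}, \eqref{Best}, \eqref{LT} give
\[
f_j\ol{f_k}=\psi_q(j)\ol{\psi_q(k)}+O(\eps),\qquad f_j=\psi_q(j)+O(\chi_\eps).
\]
The $\psi_q(j)$ are orthonormal in $L^2(dm)$, by Lemma~\ref{lem:bessel} with $V=0$. Therefore Lemma~\ref{lem:born} and \eqref{chi} yield
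\be\label{gram}
\spr{f_j}{f_k}=\delta_{j,k}+\int_\Sigma R\,\psi_q(j)\psi_q(k)\,dm+O(\eps)=\delta_{j,k}+O(\eps).
\ee
Lemma~\ref{lem:bessel} with $f=f_n$ and \eqref{jostinf} now give $A_+\le1+C\eps$. Next fix $z$, let $x=\ol{u_{q,+}}/\|u_{q,+}\|$, and take $f=\sum_{j=n}^mx_jf_j$. As $x$ is bounded in $\ell^1$, \eqref{gram} gives $\spr ff\le1+C\eps$. On the other hand, $\E^\phi|f(z)|$ tends to $\|u_{q,+}\|+O(\eps)$ as $m\to\infty$. So we have the case of the upper sign in
\be\label{onesided}
A_\pm(n,t)\le1+C\eps,\qquad \|u_\pm\|\ge(1-C\eps)\|u_{q,\pm}\|.
\ee
The lower sign follows by applying this to the solution $(a(-n-1,-t),b(-n,-t))$, whose background is again finite-gap with spectrum $\sig_q$.

\emph{Step 2: The coefficients.}
The product $A_-A_+=T(\infty)$ is conserved and equals $1+O(\eps)$ at $t=0$. So \eqref{onesided} forces $A_\pm(n,t)=1+O(\eps)$, and hence $a-a_q=O(\eps)$, for all $n,t$. By \eqref{toda},
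\[
\frac d{dt}\log A_+(n,t)=b_q(n,t)-b(n,t),\qquad \frac{d^2}{dt^2}\log A_+(n,t)=O(\eps).
\]
Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ gives $b-b_q=O(\eps)$. Thus $\|H(t)-H_q(t)\|=O(\eps)$ for all $t$.

\emph{Step 3: The Jost solutions up to a phase.}
For $z\in\mathcal K\cup\mathcal C$ the resolvents of $H(t)$ and $H_q(t)$ now differ by $O(\eps)$. Also $W=W_q(1+O(\eps))$, by Lemma~\ref{lem:jost} at $t=0$. Comparing the blocks $j\ge n\ge k$ of the two resolvents, we find
\[
u_+\otimes u_-=u_{q,+}\otimes u_{q,-}+O(\eps)
\]
in operator norm. Taking norms and using \eqref{onesided} gives $\|u_\pm\|=\|u_{q,\pm}\|+O(\eps)$. Applying both sides to $\ol{u_-}/\|u_-\|^2$ then shows
\be\label{phase}
u_+=\alpha\,u_{q,+}+O(\eps)
\ee
for a scalar $\alpha$, and necessarily $|\alpha|=1+O(\eps)$.

\emph{Step 4: The phase.}
The function
\[
F(z)=\frac{a_q(n)}{W_q(z)}\big(\psi_{q,-}(z,n)\psi_+(z,n+1)-\psi_{q,-}(z,n+1)\psi_+(z,n)\big)
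\]
is holomorphic on $\C\setminus\sig_q$, and $F=A_+^{-1}(1+B_+/z+O(z^{-2}))$ at infinity. By \eqref{phase}, $F=\alpha+O(\eps)$ on $\mathcal K\cup\mathcal C$. The maximum principle shows that $1+C\eps-\re F$ is a nonnegative harmonic function outside $\mathcal C$, and its value at $\infty$ is $O(\eps)$ by Step~2. By Harnack's inequality it is $O(\eps)$, together with its gradient, on compact subsets of the exterior of $\mathcal C$ in the Riemann sphere. As $F(\infty)$ is real, $F=1+O(\eps)$ on such sets. Hence $\alpha=1+O(\eps)$ on $\mathcal K$, and $B_+=O(\eps)$ by Cauchy's estimate. The bound for $\psi_-$ follows by reflection.
\end{proof}

\section{The partial transmission coefficient and the limiting lattice}\label{secT}

We return to a general perturbation satisfying \eqref{decay}, and fix $J$. From now on $\uld$ is given by \eqref{defLam}.

First we choose the contours. Extended as odd functions under $*$, both $G$ and $K$ are harmonic near $\Sigma$ and vanish on $\Sigma$. Since $\om$ has no zeros there, $dG\ne0$ on $\Sigma$. So $K/G$ is smooth near $\Sigma$ and even, and $v$ is continuous on all of $\C$. On $\R$ it is strictly decreasing \cite[Sect.~5]{krt}. Let $\Gamma_+$ be defined like $\Gamma_-$, but for the part of $\sig(H)$ to the right of $J$. Choose both curves to avoid the $\mu_j$ and to lie close to the convex hulls of the sets they enclose. Then $\min_{\Gamma_-}v>\sup v(J)$ and $\max_{\Gamma_+}v<\inf v(J)$, whenever the curve in question is nonempty. Hence there is a $\kappa_0>0$ such that
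\be\label{sign}
\pm\phi(z,n,t)\ge2\kappa_0G(z)(|n|+t),\qquad z\in\Gamma_\pm,\quad t>0,\quad n/t\in v(J).
\ee
We put $\Gamma=\Gamma_-\cup\Gamma_+$, oriented counterclockwise, and $\kappa=\kappa_0\min(1,2\min_\Gamma G)$.

The partial transmission coefficient of \cite{kt}, \cite{krt} can be constructed without using boundary values of $T$ on the spectrum.

\begin{lemma}\label{lem:TJ}
There is a multivalued function $T_J$ on $\M$, holomorphic and without zeros off the two lifts of $\Gamma_-$, with the following properties.
\begin{enumerate}
\item Its boundary values from outside and inside $\Gamma_-$ satisfy $T_J^{\rm out}=T^{\pm1}T_J^{\rm in}$ on the upper and lower sheet, respectively.
\item It is unchanged along $a_j$ and is multiplied by $\E^{-2\pi\I\delta_j}$ along $b_j$.
\item $T_J(p)T_J(p^*)=1$, and near $\infty_+$ it is real for real $z$, with
\[
\log T_J(z)=\Lambda(G)+\Lambda(K)z^{-1}+O(z^{-2}).
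\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u(z)=\Lambda(G(\cdot,z))$ is harmonic off $\sig_q\cup\Gamma_-$, including at $\infty$. It vanishes on $\sig_q$, and $u(\ol z)=u(z)$. Moving $\Gamma_-$ across $z$ shows that its outer and inner parts extend across $\Gamma_-$, with $u^{\rm out}-u^{\rm in}=\log|T|$. By Schwarz reflection, $u(p^*)=-u(p)$ extends $u$ harmonically across $\Sigma$. So near every point of $\M$ there is a function of modulus $\E^u$, holomorphic except for the jump (1), and it is unique up to a unimodular constant. Let $T_J$ be the continuation of the germ which is positive at $\infty_+$.

Over $\R\setminus\sig_q$ the argument of $T_J$ changes only by the sign of $T$ at crossings of $\Gamma_-$. Along $a_j$ each such sign occurs twice, so the multiplier is one. For the same reason $T_J(E)=\pm1$. As $d\log T_J$ is odd under $*$, we get $T_J(p)T_J(p^*)=1$.

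The cycle $b_j$ is homologous to the sum of small loops around the first $j$ bands. The flux of $G(\xi,\cdot)$ through these loops is $2\pi(1-h_j(\xi))$, so that of $u$ is $2\pi(\Lambda(1)-\delta_j)$. Since $\Lambda(1)$ is the winding number of $1/T$ along $\Gamma_-$, this proves (2). The expansion in (3) follows from $G(\xi,z)=G(\xi)+K(\xi)/z+O(z^{-2})$ for real $z\to\infty$.
\end{proof}

Consequently,
\be\label{psil}
\psi_l(p,n,t)=\frac{\psi^\uld(p,n,t)}{T_J(p)}
\ee
is single valued. It solves the Lax equations of the limiting lattice, and it is real over $\R\setminus\sig_q$ outside $\Gamma_-$. Its two branches $\psi_{l,\pm}$ have Wronskian $W_q$.

\begin{remark}\label{rem:comp}
Under the decay assumption of \cite{krt} one can shrink $\Gamma_-$ to the spectrum. Since $|T|^2=1-|R|^2$, this gives
\[
\Lambda(h)=\sum_{\rho_k<\inf J}h(\rho_k)+\frac1{4\pi}\int_{\Sigma\cap\{z<\inf J\}}\log(1-|R|^2)\,\partial_\nu h\,|dz|
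\]
for $h=G,K$, and modulo one for $h=h_j=2\re\int_{E_0}^z\zeta_j$. These are the Abelian integrals of \cite{krt}, and the factor $T_J(\rho)^{-2}$ in \eqref{defc} accounts for the soliton phase shift. Signs and constant factors have been recomputed here and differ in places from those printed there.
\end{remark}

Next we insert the soliton by double commutation \cite{gt}, as in \cite[Sect.~3]{krt}. If $J$ contains no eigenvalue, let $\psi_s=\psi_l$ and $a_s=a_l$. Otherwise write $u(n)=\psi_{l,+}(\rho,n,t)$ and set
\be\label{dc}
\aligned
\psi_s(p,n)&=\frac{c(n)\psi_l(p,n)+\frac{\gam}{z-\rho}u(n)W_n(u,\psi_l(p))}{\sqrt{c(n-1)c(n)}},\\
a_s(n)&=a_l(n)\frac{\sqrt{c(n-1)c(n+1)}}{c(n)}.
\endaligned
\ee
Let $\Phi_s$ be the matrix \eqref{defPhi} formed from $\psi_{s,\pm}$ and $a_s$, and let
\[
D_+=\diag(T^{-1},1),\qquad D_-=\diag(1,T^{-1}).
\]

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item $\det\Phi_s=W_q$, and $\Phi_s^{\rm out}D_+=\Phi_s^{\rm in}D_-$ on $\Gamma_-$.
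\item The matrix $\Phi_q\Phi_s^{-1}$ extends holomorphically to the interior of $\Gamma$. It and its inverse are bounded on $\Gamma$, uniformly in $n,t$.
\item If $\rho\in J$ is an eigenvalue, then $\Phi_sD_+$ is holomorphic at $\rho$ and its columns there satisfy the linear relation \eqref{res}.
\item As $z\to\infty$ we have $\psi_{s,\pm}/\psi_{l,\pm}\to(c(n)/c(n-1))^{\pm1/2}$ and
\[
\frac{\psi_{s,+}(z,n)}{\psi_{q,+}(z,n)}=\E^{-\Lambda(G)}\sqrt{\frac{\tau(n)}{\tau(n-1)}}
\Big(1+\frac{\frac12\frac d{dt}\log\tau(n)-\Lambda(K)}{z}+O(z^{-2})\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the case with an eigenvalue; otherwise put $\gam=0$.

(1). Since $W_{n+1}(u,\psi_l)-W_n(u,\psi_l)=(z-\rho)u(n+1)\psi_l(n+1)$, we have
\[
\psi_s(n+1)=\frac{c(n)\psi_l(n+1)+\frac\gam{z-\rho}u(n+1)W_n(u,\psi_l)}{\sqrt{c(n)c(n+1)}}.
\]
As $W_n(u,u)=0$, the linear map $(\psi_l(n),\psi_l(n+1))\mapsto(\psi_s(n),\psi_s(n+1))$ has determinant $a_l(n)/a_s(n)$. So $\det\Phi_s=W_q$. The jump is that of Lemma~\ref{lem:TJ}~(1).

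(2). Each entry has the form $(f(p^*)h(p)-f(p)h(p^*))/W_q(p)$, where $f,h$ are meromorphic on the part of $\M$ over the interior of $\Gamma$, with at most simple poles at the $\hat\mu_j$. The numerator is odd under $*$ and thus vanishes at the branch points. By \eqref{Wq} the quotient is holomorphic and even, hence holomorphic in $z$.

For the bound, note that $\gam u(n)^2\le c(n-1)$ and $\gam u(n+1)^2\le c(n)$. Moreover, $c(n)\le c(n-1)\le Cc(n)$, because the difference equation gives $u(n)^2\le C(u(n+1)^2+u(n+2)^2)$. So $\psi_{s,\pm}=O(\E^{\mp\phi})$ on $\Gamma$, and the exponentials cancel in $\Phi_q\Phi_s^{-1}$. Its determinant is one.

(3). We have $W_n(u,\psi_{l,+})=-(z-\rho)\sum_{j>n}u(j)\psi_{l,+}(z,j)$. Hence $\psi_{s,+}$ is regular at $\rho$, with value $u(n)/\sqrt{c(n-1)c(n)}$. Since $W_n(u,\psi_{l,-}(\rho))=-W_q(\rho)$, the function $T^{-1}\psi_{s,-}$ tends to $-\gam W'(\rho)\psi_{s,+}(\rho)$.

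(4). Expand \eqref{dc} and \eqref{BA} at $\infty_\pm$. Then use Lemma~\ref{lem:TJ}~(3), $\ul A(z)=\ul U_0/(2z)+O(z^{-2})$, and $\dot c(n)=-2\gam a_l(n)u(n)u(n+1)$, which follows from \eqref{lax}.
\end{proof}

\section{The tails and the soliton region}\label{secSol}

Let $t>0$, $n/t\in v(J)$, and $L=\lceil\kappa_0(|n|+t)\rceil$. Theorem~\ref{thm:asym} is trivial for bounded $|n|+t$, since $\eta$ is then bounded below. So we assume that $L$ is large. Let $H^\pm(t)$ be the solution of the Toda lattice whose initial coefficients $a(m,0)$, $b(m,0)$ are those of $H$ for $\pm m\ge L$ and those of $H_q$ elsewhere. These perturbations have norm at most $\eps(L)\le\eta$, so Theorem~\ref{thm:jost} applies to them with $\mathcal K=\Gamma$. We mark their Jost data by a superscript $\pm$.

\begin{lemma}[Local parametrices]\label{lem:par}
There are entire matrix functions $\mathcal A_\pm$, depending on $n,t$, such that
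\[
\Phi(z,n,t)=\mathcal A_\pm(z)\big(\id+O(\eta)\big)\Phi_q(z,n,t)D_\pm(z),\qquad z\in\Gamma_\pm.
\]
\end{lemma}

\begin{proof}
The matrices $\Phi(z,L,0)$ and $\Phi^+(z,L,0)$ have the same second column. Comparing determinants, we get
\[
\Phi(z,L,0)=\Phi^+(z,L,0)C_+(z),\qquad C_+=\begin{pmatrix}T^+/T&0\\ \beta&1\end{pmatrix}.
\]
Here $\beta W^+$ is the determinant of the two first columns. By Lemma~\ref{lem:jost}~(1), $\beta=O(\E^{2LG})$ and $T^+=1+O(\eta)$ on $\Gamma_+$. By Lemma~\ref{lem:jost}~(2), applied to both solutions,
\[
\Phi(z,n,t)=\mathcal A_+(z)\Phi^+(z,n,t)C_+(z)
\]
with $\mathcal A_+$ entire.

Let $S=\diag(\E^{-\phi},\E^{\phi})$. On $\Gamma_+$ the matrix $\Phi_qS$ and its inverse are bounded, and $\Phi^+S=\Phi_qS+O(\eta)$ by Theorem~\ref{thm:jost}. The off-diagonal entry of $S^{-1}C_+S$ is $\beta\E^{-2\phi}$, which is $O(\E^{-\kappa(|n|+t)})$ by \eqref{sign}. Therefore
\[
\Phi^+C_+=\big(\Phi_qS+O(\eta)\big)\big(D_++O(\eta)\big)S^{-1}=\big(\id+O(\eta)\big)\Phi_qD_+.
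\]

On $\Gamma_-$ use that $\Phi(z,-L,0)$ and $\Phi^-(z,-L,0)$ have the same first column. The connecting matrix $C_-$ is upper triangular, with diagonal $(1,T^-/T)$ and off-diagonal entry $O(\E^{2LG})$. Conjugation by $S$ multiplies this entry by $\E^{2\phi}$, and \eqref{sign} applies again.
\end{proof}

No bound on $\mathcal A_\pm$ will be needed.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Outside $\Gamma$ define
\[
X(z)=\Phi(z,n,t)\big(\Phi_s(z,n,t)D_+(z)\big)^{-1}.
\]
Both $\Phi$ and $\Phi_sD_+$ have determinant $W$, so $X=W^{-1}\Phi\operatorname{adj}(\Phi_sD_+)$. At a point $\mu_j$ the numerator has at most a simple pole and $W^{-1}$ vanishes. At an eigenvalue $\rho\in J$ the numerator vanishes, by \eqref{res} and Lemma~\ref{lem:model}~(3), and the zero of $W$ is simple. Hence $X$ is holomorphic outside $\Gamma$.

Write
\[
\frac{\psi_+(z,n,t)}{\psi_{s,+}(z,n,t)}=r_0\Big(1+\frac{r_1}z+O(z^{-2})\Big).
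\]
By \eqref{jostinf} and Lemma~\ref{lem:model}~(4), we have $r_0>0$, and \eqref{asym} is equivalent to $r_0=1+O(\eta)$, $r_1=O(\eta)$. For each of $\Phi$ and $\Phi_sD_+$, the product of the two entries in the first row is $-Wz^{-1}(1+O(z^{-1}))$. The ratio of the lower to the upper entry is $z+O(1)$ in the first column and $O(z^{-1})$ in the second. Multiplying out, we find
\be\label{Xinf}
X(z)=\begin{pmatrix}r_0&0\\0&r_0^{-1}\end{pmatrix}
\left(\id+\frac1z\begin{pmatrix}r_1&r_0^{-2}-1\\ *&*\end{pmatrix}+O(z^{-2})\right).
\ee

Now set
\[
Y=X(\infty)^{-1}\begin{cases}X&\text{outside }\Gamma,\\ \mathcal A_\pm\Phi_q\Phi_s^{-1}&\text{inside }\Gamma_\pm.\end{cases}
\]
By Lemmas~\ref{lem:model} and \ref{lem:par}, $Y$ is holomorphic off $\Gamma$, $Y(\infty)=\id$, and
\[
Y^{\rm out}=Y^{\rm in}(\id+w),\qquad \|w\|_{L^\infty(\Gamma)}=O(\eta).
\]
Consequently
\[
Y(z)=\id-\frac1{2\pi\I}\oint_\Gamma\frac{Y^{\rm in}(\xi)w(\xi)}{\xi-z}d\xi.
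\]
The contour is fixed, and its Cauchy operators are bounded on $L^2(\Gamma)$. So $\|Y^{\rm in}\|_2\le C+C\eta\|Y^{\rm in}\|_2$, and $\|Y^{\rm in}\|_2\le2C$ once $\eta$ is small. The coefficient of $z^{-1}$ in $Y$ is therefore $O(\eta)$, and \eqref{Xinf} gives \eqref{asym}.

Finally, if there are $s$ moments, then $r^s\eps(r)$ is bounded by the tail of a convergent series. Hence $\eps(r)=o(r^{-s})$.
\end{proof}

\section{Optimality of the error term}\label{secSharp}

We compare two small bumps, one far to the right and one far to the left. They have almost the same effect on the transmission coefficient, but only the first contributes to $B_+$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a compact interval $J\subset\R\setminus\sig_q$ with $\lam$ in its interior, and a curve $\Gamma_-$ for $H_q$ which avoids the $\mu_j$. In a small open $\ell^1$ ball of perturbations $V$, there is no eigenvalue in $J$, the curve $\Gamma_-$ remains admissible, and $|T-1|\le\frac12$ on a fixed neighborhood of $\Gamma_-$. For $V$ in this ball let
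\[
\mathcal E(V;n,t)=B_+(n,t)+\Lambda(K)-\frac12\frac d{dt}\log\tau(n,t).
\]
For fixed $n,t$ this is continuous in $V$. The last two terms are Lipschitz functions of $T$, in the supremum norm near $\Gamma_-$, uniformly in $n,t$.

Let $V$ be finitely supported and in the ball. Let $m\to\infty$ through integers for which $m\ul U\to0$ modulo $\Z^g$. Put $t=m/C_1$ and $n=\lfloor v(\lam)t\rfloor$. Here $C_1$ is so large that $|n|<m/2$ and $C_0t\le m/4$, with $C_0$ from \eqref{gron}. Let $V^\pm$ be obtained from $V$ by adding $\beta=4r(t)$ to $b(\pm m,0)$, and mark the corresponding quantities by $\pm$.

Evaluating the Wronskian at $\pm m$ gives
\[
T/T^\pm=1+\beta\,\mathcal G(z,\pm m),\qquad \mathcal G(z,j)=\frac{\psi_-(z,j,0)\psi_+(z,j,0)}{W(z)}.
\]
As $|j|\to\infty$, $\mathcal G(z,j)$ approaches the corresponding background expression, uniformly near $\Gamma_-$. By \eqref{BA} that expression is a continuous $\Z^g$-periodic function of $\ulz(j,0)$. Our choice of $m$ thus gives $T^+-T^-=o(\beta)$ near $\Gamma_-$.

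On the other hand, $\sum_j(b^\pm(j,t)-b(j,t))=\beta$ is conserved. By \eqref{gron}, the sites with $|j\mp m|\ge m/2$ contribute at most $\beta\E^{-m/4}$ to this sum in absolute value. Hence $B_+^+(n,t)-B_+^-(n,t)=-\beta+o(\beta)$, and
\[
|\mathcal E(V^+;n,t)-\mathcal E(V^-;n,t)|=4r(t)(1+o(1)).
\]
So for large $m$ one of the two perturbations satisfies $|\mathcal E(V^\pm;n,t)|>r(t)$. The weighted norm $(1+m)^s\beta$ of the added bump tends to zero.

Start from $V=0$ and repeat this construction, with $t_k\ge k$ in the $k$'th step. Each strict inequality obtained holds on a closed $\ell^1$ ball of positive radius around the current perturbation. Choose the bumps so small that their weighted norms are summable and that all later perturbations stay in the interior of all these balls. The limit has $s$ moments and satisfies all the inequalities.
\end{proof}

\appendix

\section{An oscillatory singular integral}

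The following estimate is of the type studied by Stein and Wainger \cite{sw}. We include the short proof.

\begin{lemma}\label{lem:osc}
Let $f$ be real-valued, odd, and analytic near $0$. For every sufficiently small $\xi_0>0$ there is a $C$ such that
\[
\Big|\int_{r<|\xi|<\xi_0}\E^{\I(x\xi+tf(\xi))}\frac{d\xi}\xi\Big|\le C,\qquad x,t\in\R,\quad0<r<\xi_0.
\]
\end{lemma}

\begin{proof}
Absorb the linear part of $f$ into $x$. If then $tf\equiv0$, the claim is the boundedness of the sine integral. Otherwise there is an $m\ge3$ such that $|f(\xi)|\le C|\xi|^m$ and $|f''(\xi)|\ge C^{-1}|\xi|^{m-2}$ for $|\xi|\le\xi_0$.

On $|\xi|\le|t|^{-1/m}$ we can drop $tf$ at the cost of $C\int|t||\xi|^{m-1}d\xi=O(1)$, which leaves a sine integral. On an interval contained in $\varrho\le|\xi|\le2\varrho$, van der Corput's lemma for the second derivative \cite[Chap.~VIII, \S1]{st} gives the bound $C(|t|\varrho^m)^{-1/2}$. Summing over $\varrho=2^k|t|^{-1/m}$, $k\ge0$, finishes the proof.
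\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} T. Aktosun, \emph{A factorization of the scattering matrix for the Schr\"odinger equation and for the wave equation in one dimension}, J. Math. Phys. \textbf{33} (1992), 3865--3869.

\bibitem{dz} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems}, Ann. of Math. (2) \textbf{137} (1993), 295--368.

\bibitem{emt} I. Egorova, J. Michor, and G. Teschl, \emph{Scattering theory for Jacobi operators with quasi-periodic background}, Comm. Math. Phys. \textbf{264} (2006), 811--842.

\bibitem{fs} R. L. Frank and B. Simon, \emph{Critical Lieb--Thirring bounds in gaps and the generalized Nevai conjecture for finite gap Jacobi matrices}, Duke Math. J. \textbf{157} (2011), 461--493; arXiv:1003.4703.

\bibitem{gt} F. Gesztesy and G. Teschl, \emph{Commutation methods for Jacobi operators}, J. Differential Equations \textbf{128} (1996), 252--299.

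\bibitem{km} S. Kamvissis, \emph{On the long time behavior of the doubly infinite Toda lattice under initial data decaying at infinity}, Comm. Math. Phys. \textbf{153} (1993), 479--519.

\bibitem{kt} S. Kamvissis and G. Teschl, \emph{Long-time asymptotics of the periodic Toda lattice under short-range perturbations}, J. Math. Phys. \textbf{53} (2012), 073706.

\bibitem{krt1} H. Kr\"uger and G. Teschl, \emph{Long-time asymptotics for the Toda lattice in the soliton region}, Math. Z. \textbf{262} (2009), 585--602.

\bibitem{krt2} H. Kr\"uger and G. Teschl, \emph{Long-time asymptotics of the Toda lattice for decaying initial data revisited}, Rev. Math. Phys. \textbf{21} (2009), 61--109.

\bibitem{krt} H. Kr\"uger and G. Teschl, \emph{Stability of the periodic Toda lattice in the soliton region}, Int. Math. Res. Not. \textbf{2009}, no.~21, 3996--4031; arXiv:0807.0244.

\bibitem{lyz} Z. Lin, Z. Yan, and G. Zhang, \emph{On the long-time asymptotics for the Toda lattice with low-regularity initial data}, arXiv:2612.50168.

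\bibitem{nh} V. Yu. Novokshenov and I. T. Habibullin, \emph{Nonlinear differential-difference schemes integrable by the method of the inverse scattering problem. Asymptotics of the solution for $t\to\infty$}, Sov. Math. Dokl. \textbf{23} (1981), 304--307.

\bibitem{st} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, Princeton, 1993.

\bibitem{sw} E. M. Stein and S. Wainger, \emph{The estimation of an integral arising in multiplier transformations}, Studia Math. \textbf{35} (1970), 101--104.

\bibitem{tjac} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr. \textbf{72}, Amer. Math. Soc., Providence, 2000.

\bibitem{tag} G. Teschl, \emph{Algebro-geometric constraints on solitons with respect to quasi-periodic backgrounds}, Bull. Lond. Math. Soc. \textbf{39} (2007), 677--684.

\bibitem{vy} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys. \textbf{226} (2002), 567--605.

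\end{thebibliography}

\end{document}
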